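# Sharp decay for Lévy–Fokker–Planck equations under a radial condition on the drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study zero-mass solutions of Fokker–Planck equations with jumps of order $\sigma\in(0,2)$ and a continuous time-dependent drift $b$. We prove weighted total variation estimates whose constants depend on $b$ only through a lower bound on its radial component. For the fractional Laplacian and $b\cdot x\gtrsim|x|^\gamma$, $2-\sigma<\gamma<2$, the known range of moments $\bar k<\sigma$ is extended to $\bar k\le\sigma+1$. Localized data then decay like $t^{-(\sigma+1)/(2-\gamma)}$, and this rate is optimal. Polynomial decay persists without confinement when $b\cdot x\gtrsim-|x|^{2-\sigma}$, and the exponent $2-\sigma$ is optimal.

## 1. Setting and results

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\|m\|_k=\int\langle x\rangle^k\,d|m|$ for a finite signed measure $m$ on $\mathbb R^d$. We consider

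$$\partial_tm=\mathcal A_t^*m,\qquad m(0)=m_0, \tag{1}$$

where

$$\mathcal A_tf=\operatorname{tr}(QD^2f)-b(t,x)\cdot Df+\mathcal If,\qquad 
\mathcal If(x)=\int\big[f(x+z)-f(x)-Df(x)\cdot z\,1_{|z|\le1}\big]\nu(z)\,dz .$$

The drift $b$ is continuous on $[0,\infty)\times\mathbb R^d$. The matrix $Q=\Sigma\Sigma^*$ may vanish; we assume that $\Sigma(x)$ is Lipschitz and $\operatorname{tr}Q\le\Lambda$. For some $\sigma\in(0,2)$, $\lambda>0$ and $\theta\in[0,1]$, the kernel satisfies

$$\lambda|z|^{-d-\sigma}1_{|z|\ge1}\le\nu(z)\le\Lambda|z|^{-d-\sigma}, \tag{2}$$

$$\int_{|w|\ge\rho}|\nu(w-x)-\nu(w)|\,dw\le\Lambda\langle x\rangle^\theta\rho^{-\sigma-\theta}\qquad\text{for }\rho\ge2\langle x\rangle. \tag{3}$$

We put

$$K=\sigma+\theta .$$

Condition (3) with $\theta=0$ follows from (2) after enlarging $\Lambda$, so it is no restriction. The model equation

$$\partial_tm+(-\Delta)^{\sigma/2}m-\operatorname{div}(bm)=0 \tag{4}$$

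satisfies (3) with $\theta=1$. Thus **$K=\sigma+1$ for the fractional Laplacian**.

### 1.1. Previous results

Porretta [1, Theorems 1.2 and 4.2] treats kernels $\nu\asymp|z|^{-d-\sigma}$ and drifts with $b\cdot x\ge\alpha|x|^\gamma$ for large $|x|$. He also assumes the global condition

$$(b(t,x)-b(t,y))\cdot(x-y)\ge-c_0|x-y|. \tag{5}$$

When $\sigma\le1$ and there is no elliptic second-order part, (5) is strengthened to a one-sided Hölder condition of exponent greater than $1-\sigma$. For zero-mass data he obtains:

- exponential decay of $\|m(t)\|_k$, if $\gamma\ge2$ and $0<k<\sigma$;
- $\|m(t)\|_k\le C(1+t)^{-(\bar k-k)/(2-\gamma)}\|m_0\|_{\bar k}$, if $\max(1,2-\sigma)<\gamma<2$ and $0<k<\bar k<\sigma$.

Lafleche [2] covers all $\gamma>2-\sigma$ for (4) with autonomous drifts satisfying $|Db|\lesssim\langle x\rangle^{\gamma-2}$. His weights have order less than $\min(\sigma,1)$, and his polynomial estimates are in $L^p$, $p>1$.

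Exponential ergodicity under Lipschitz, Hölder or one-sided conditions is proved in [3, 4, 5]. Recent extensions concern hypoelliptic equations [6] and nonsingular heavy-tailed kernels [7]. For polynomial convergence to equilibrium of Lévy-driven equations, see [8, 9]. When $b$ is zero or linear, the solution is explicit and finer information is available [10, 11].

For general drifts, I know of no decay estimate that uses moments of order at least $\sigma$, or that covers $\gamma\le2-\sigma$ under a radial condition alone.

### 1.2. New results

An asymmetric kernel produces a drift of its own, so we set

$$b_\nu(x)=\int_{1<|z|\le\langle x\rangle}z\,\nu(z)\,dz,\qquad \hat b=b-b_\nu .$$

For symmetric kernels, $\hat b=b$. We use one of the following conditions, for all $(t,x)$, with $\alpha>0$ and $\beta\ge0$:

$$\hat b(t,x)\cdot x\ge\alpha|x|^\gamma-\beta, \tag{C$_\gamma$}$$

$$\hat b(t,x)\cdot x\ge-\beta\langle x\rangle^{2-\sigma}. \tag{N}$$

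Condition (C$_\gamma$) implies (N). For $\gamma>2$ it implies (C$_2$) with a larger $\beta$, so we take $\gamma\le2$.

If $\gamma>\max(1,2-\sigma)$, then $b_\nu\cdot x=o(|x|^\gamma)$. In that range, for drifts that are locally bounded uniformly in time, (C$_\gamma$) is the confinement condition of [1].

Admissible solutions are defined in Section 2. They include the solutions of [1], and they exist for every continuous drift satisfying these conditions.

**Theorem 1.** *Let $m$ be an admissible solution of (1) with $m_0(\mathbb R^d)=0$.*

**(a)** *Under (C$_2$), for every $0<k<K$ there are $C,\omega>0$ such that*

$$\|m(t)\|_k\le Ce^{-\omega t}\|m_0\|_k .$$

*In each of the next three cases, for all $0\le k<\kappa$,*

$$\|m(t)\|_k\le C\int\langle x\rangle^k\min\Big\{1,\frac{\langle x\rangle}{(1+t)^{1/a}}\Big\}^{\kappa-k}d|m_0|(x). \tag{6}$$

*In particular,*

$$\|m(t)\|_k\le C(1+t)^{-(\bar k-k)/a}\|m_0\|_{\bar k}\qquad\text{for }k\le\bar k\le\kappa. \tag{7}$$

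**(b)** *Under (C$_\gamma$) with $2-\sigma<\gamma<2$, one can take $a=2-\gamma$ and $\kappa=K$.*

**(c)** *Under (N), one can take $a=\sigma$ and $\kappa=c_*/(1+\beta)$, where $c_*=c_*(d,\sigma,\lambda,\Lambda)>0$.*

**(d)** *Under (C$_{2-\sigma}$), one can take $a=\sigma$ and any $\kappa\in(0,K)$, provided $\alpha\ge\alpha_0(\kappa,d,\sigma,\theta,\lambda,\Lambda)$.*

*The constants $C,\omega$ depend only on $d,\sigma,\theta,\lambda,\Lambda,\alpha,\beta,\gamma,k,\kappa$.*

For equations with jumps, this improves [1, Theorems 1.2 and 4.2] in four ways.

1. Condition (5) and its Hölder variant are removed. No modulus of continuity or size bound for $b$ enters the constants, even when $\sigma\le1$.
2. The range $0<k<\bar k<\sigma$ becomes $0\le k<\bar k\le\sigma+\theta$. For (4) this includes moments that are infinite for the fundamental solution itself.
3. The restriction $\gamma>\max(1,2-\sigma)$ is removed. Part (c) even allows repulsive drifts.
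4. No lower bound on the small jumps is needed.

The purely local case $\nu=0$, also treated in [1], is not addressed here.

The next theorem shows that the ranges and rates are optimal.

**Theorem 2.** *Consider equation (4).*

**(i)** *Let $b=x\langle x\rangle^{-a}$ with $0<a<\sigma$. If $0\le k<\sigma+1$ and $\bar k\ge k$, then for $t\ge1$*

$$\sup\big\{\|m(t)\|_k:\ m_0(\mathbb R^d)=0,\ \|m_0\|_{\bar k}\le1\big\}\asymp t^{-(\min(\bar k,\sigma+1)-k)/a}.$$

**(ii)** *Let $b=x\langle x\rangle^{-a}$ with $0\le a<\sigma$, and $m_0=\delta_{e_1}-\delta_{-e_1}$. Then $\|m(t)\|_{\sigma+1}=\infty$ for every $t>0$.*

**(iii)** *Let $b=-\beta x\langle x\rangle^{-a}$ with $\beta>0$, and $m_0=\delta_{2e_1}-\delta_{-2e_1}$. If $0\le a<\sigma$, then $\inf_t\|m(t)\|_0>0$. If $a=\sigma$, then $\|m(t)\|_0\ge c(1+t)^{-C/\beta}$ with $C=C(d,\sigma)$.*

By (iii), the power $2-\sigma$ in (N) cannot be increased, and the order $1/\beta$ of $\kappa$ in (c) is optimal as $\beta\to\infty$.

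Estimate (6) also gives the exact rate of convergence to equilibrium, with no loss in the exponent.

**Corollary 3.** *Let $b=b(x)$ be Lipschitz and satisfy (C$_{2-a}$) with $0<a<\sigma$. Then there is an invariant probability measure $\pi$. For every probability measure $m_0$ and $0\le k<\sigma-a$,*

$$\|m(t)-\pi\|_k\le C(1+t)^{-(\sigma-a-k)/a}\|m_0\|_{\sigma-a}.$$

*For (4) with $b=x\langle x\rangle^{-a}$ and $m_0=\delta_0$, a lower bound of the same order holds.*

**Method.** As in [1], we estimate weighted oscillations for the adjoint equation, in the seminorms used by Hairer and Mattingly [12]. We cancel the common part of the jump kernels issued from two points. This is the idea of the basic coupling [13, 3, 4]; see also [14] for regeneration through large jumps.

Two observations give the improvements. First, our barriers have the form $\varphi(x)+\varphi(y)$, with no term in $|x-y|$, so differences of the drift never appear. Second, the kernel left after cancellation integrates every weight of order less than $K$.

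## 2. Solutions

For $0<\delta<1$ put

$$\begin{aligned}\mathcal A_s^\delta[\phi,v](x)={}&\operatorname{tr}(QD^2\phi)-b(s,x)\cdot D\phi+\int_{|z|\le\delta}[\phi(x+z)-\phi(x)-D\phi(x)\cdot z]\,\nu\,dz\\&+\int_{|z|>\delta}[v(x+z)-v(x)-D\phi(x)\cdot z\,1_{|z|\le1}]\,\nu\,dz .\end{aligned}$$

A function $u\in C_b([0,T]\times\mathbb R^d)$ is a *viscosity solution* of

$$\partial_su+\mathcal A_su=0 \tag{8}$$

if the following holds for both $v=u$ and $v=-u$. Whenever $\phi\in C^{1,2}$ and $v-\phi$ attains its maximum over $(0,T)\times\mathbb R^d$ at $(s,x)$, we have $\partial_s\phi+\mathcal A^\delta_s[\phi,v]\ge0$ at $(s,x)$ for every $\delta$. This is one of the standard equivalent definitions [15].

A family $m(t)$ of finite signed measures is a *duality solution* of (1) if, for every $T>0$ and $\xi\in C_c(\mathbb R^d)$, some viscosity solution of (8) satisfies

$$u(T)=\xi,\qquad\int\xi\,dm(T)=\int u(0)\,dm_0. \tag{9}$$

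The solutions in [1] have this property, by Definition 2.5 and Proposition 6.1 there.

If $b$ is Lipschitz in $x$, locally uniformly in $t$, the stochastic differential equation with generator $\mathcal A_t$ is well posed. By the Markov property and Itô's formula, $u(s,x)=\mathbb E\,\xi(X_T^{s,x})$ is a viscosity solution. The laws of $X$ therefore give a duality solution. This is the solution meant in Theorem 2 and Corollary 3.

We call $m$ *admissible* if it is a duality solution, or if it is a limit of duality solutions $m_n$ in the following sense: $m_n(t)\to m(t)$ vaguely for every $t$, $m_n(0)=m_0$, and the drifts $b_n$ converge to $b$ locally uniformly and satisfy the same condition as $b$, with $\beta+1$ in place of $\beta$.

Section 7 constructs an admissible distributional solution for every $m_0$. Some selection is unavoidable. For $\sigma<1$ and bounded continuous $b$, uniqueness can fail [16], and then (7) cannot hold for all distributional solutions.

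## 3. A two-point comparison principle

Throughout this section we assume (N). Write

$$\nu_x(w)=\nu(w-x),\qquad g^\oplus(x,y)=g(x)+g(y),\qquad\langle x\rangle_L=(L^2+|x|^2)^{1/2}.$$

Summing (3) over dyadic annuli gives, for $0\le p<K$ and $\rho\ge2\max(\langle x\rangle,\langle y\rangle)$,

$$\int_{|w|\ge\rho}|w|^p|\nu_x-\nu_y|\,dw\le C(\langle x\rangle^\theta+\langle y\rangle^\theta)\rho^{p-K}. \tag{10}$$

Let $f\in C^2$ have growth of order less than $K$. For $x\ne y$ and $N>\max(|x|,|y|)$, define

$$\mathcal G_sf(x,y)=\mathcal A_s(f1_{B_N})(x)+\mathcal A_s(f1_{B_N})(y)-2\int_{B_N}f\,(\nu_x\wedge\nu_y)+\int_{B_N^c}f\,|\nu_x-\nu_y|. \tag{11}$$

All terms are finite. The expression is linear in $f$. It does not depend on $N$, because $\nu_x+\nu_y-2(\nu_x\wedge\nu_y)=|\nu_x-\nu_y|$. Our bounds are uniform in $s$, so we usually drop this index.

If $|w-x|\ge1+|x-y|$, then $1\le|w-y|\le2|w-x|$. Hence (2) gives

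$$\mathcal G1(x,y)=-2\int\nu_x\wedge\nu_y\le-c_1(1+|x-y|)^{-\sigma}. \tag{12}$$

**Lemma 4.** *Let $0\le p<K$, $p\neq\sigma$ and $L\ge1$. Suppose $f\in C^2$ satisfies*

$$0\le f\le\langle x\rangle_L^p,\qquad|Df|\le A|x|\langle x\rangle_L^{p-2},\qquad|D^2f|\le A\langle x\rangle_L^{p-2}.$$

*Then, with $C$ independent of $L$ and $b$,*

$$\mathcal Gf\le\big(-\hat b\cdot Df+C\langle\cdot\rangle_L^{p-\sigma}\big)^\oplus. \tag{13}$$

*If $p<\sigma$, then also $\mathcal Af\le-\hat b\cdot Df+C\langle x\rangle_L^{p-\sigma}$. If $f$ is radial and nondecreasing, then*

$$-\hat b\cdot Df\le A\beta\langle x\rangle_L^{p-\sigma}. \tag{14}$$

*Proof.* Put $\ell=\langle x\rangle_L$, $r=\max(\langle x\rangle_L,\langle y\rangle_L)$ and $N=2r$. By the definition of $\hat b$,

$$\mathcal A(f1_{B_N})(x)+\hat b\cdot Df(x)=\operatorname{tr}(QD^2f)+\int\big[(f1_{B_N})(x+z)-f(x)-Df(x)\cdot z\,1_{|z|\le\langle x\rangle}\big]\nu\,dz .$$

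The trace is at most $C\ell^{p-2}\le C\ell^{p-\sigma}$.

For $|z|\le\ell/2$, Taylor's formula bounds the bracket by $C\ell^{p-2}|z|^2$. This remains true when $|z|>\langle x\rangle$, because the uncompensated linear term is then at most $A|x||z|\ell^{p-2}\le A|z|^2\ell^{p-2}$. This region contributes at most $C\ell^{p-\sigma}$.

For $|z|>\ell/2$, the bracket is at most $C|z|^p1_{|z|\le3r}$. Since $p\ne\sigma$, this region contributes at most $C(\ell^{p-\sigma}+r^{p-\sigma})$.

The same bounds hold at $y$. The third term of (11) is nonpositive, and the fourth is at most $Cr^{p-\sigma}$ by (10). Since $r$ equals $\langle x\rangle_L$ or $\langle y\rangle_L$, (13) follows.

For $p<\sigma$, the same computation without truncation bounds $\mathcal Af$. Finally, if $f$ is radial and nondecreasing, then $Df=g(x)x$ with $0\le g\le A\langle x\rangle_L^{p-2}$, and (N) gives (14). ∎

Call $\varphi\in C^{1,2}([0,T]\times\mathbb R^d)$ a *barrier* if $0\le\varphi\le C\langle x\rangle^p$ for some $p<K$ and

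$$(\partial_s\varphi)^\oplus+\mathcal G_s\varphi\le0\qquad\text{for all }s\text{ and all }x\ne y .$$

Nonnegative linear combinations of barriers are barriers. The constant $1$ is a barrier by (12). By Lemma 4, so is $e^{C(T-s)}\langle x\rangle^{\sigma/2}$ for large $C$.

**Proposition 5.** *Let $u$ be a viscosity solution of (8), and let $\varphi$ be a barrier with $|u(T)|\le\varphi(T)$. Then, for all $x,y$,*

$$|u(0,x)-u(0,y)|\le\varphi(0,x)+\varphi(0,y).$$

*Proof.* By adding an arbitrarily small multiple of $e^{C(T-s)}\langle x\rangle^{\sigma/2}$, we may assume that $\varphi\to\infty$ as $|x|\to\infty$, uniformly in $s$.

Suppose the conclusion fails. For small $\eta>0$, the function

$$F(s,s',x,y)=(u-\varphi)(s,x)+(-u-\varphi)(s',y)-\eta/s$$

then has a positive supremum on $\{s=s'\in(0,T]\}$.

Let $(s_j,s_j',x_j,y_j)$ maximize $F-j(s-s')^2$. These points stay in a compact set, with $s_j$ bounded away from $0$, and $s_j-s_j'\to0$. A subsequence converges to a maximizer $(s,s,x,y)$ of $F$ on $\{s=s'\}$. The maximum is positive, so $s<T$ and $x\ne y$.

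Apply the viscosity inequality to $u$ at $(s_j,x_j)$ and to $-u$ at $(s_j',y_j)$, and add. The derivatives of $j(s-s')^2$ cancel. Letting $j\to\infty$, by continuity and dominated convergence we obtain, for every $\delta$,

$$\eta/s^2\le(\partial_s\varphi)^\oplus(x,y)+\mathcal A_s^\delta[\varphi,u](x)+\mathcal A_s^\delta[\varphi,-u](y). \tag{15}$$

From now on the time $s$ is fixed. The point $x$ maximizes $u-\varphi$, the point $y$ maximizes $-u-\varphi$, and the two maxima have a positive sum. Adding a constant to $u$ does not change (15), so we may assume that both maxima equal some $M>0$. With $\psi=\varphi+M$, this means

$$|u|\le\psi,\qquad u(x)=\psi(x),\qquad u(y)=-\psi(y).$$

For large $N$, the sum of the last two terms of (15) therefore equals

$$\begin{aligned}\mathcal A(\psi1_{B_N})(x)+\mathcal A(\psi1_{B_N})(y)&-\int_{B_N\setminus B_\delta(x)}(\psi-u)\nu_x-\int_{B_N\setminus B_\delta(y)}(\psi+u)\nu_y\\&+\int_{B_N^c}u\,(\nu_x-\nu_y).\end{aligned}$$

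Let $\delta\downarrow0$ by monotone convergence, and use

$$(\psi-u)\nu_x+(\psi+u)\nu_y\ge2\psi\,(\nu_x\wedge\nu_y),\qquad u\,(\nu_x-\nu_y)\le\psi\,|\nu_x-\nu_y|.$$

The limit is at most $\mathcal G\psi=\mathcal G\varphi+M\mathcal G1\le\mathcal G\varphi$. Thus (15) gives $\eta/s^2\le0$, a contradiction. ∎

## 4. Proof of Theorem 1

Let $u$ be a viscosity solution with $|u(T)|\le\langle x\rangle^k$. We will prove

$$|u(0,x)-u(0,0)|\le C\langle x\rangle^k\times\begin{cases}e^{-\omega T}&\text{in case (a)},\\[2pt] \min\{1,\langle x\rangle(1+T)^{-1/a}\}^{\kappa-k}&\text{in cases (b)–(d)}.\end{cases} \tag{16}$$

This suffices. Since $m_0$ has zero mass, (9) gives

$$\int\xi\,dm(T)=\int[u(0,x)-u(0,0)]\,dm_0(x).$$

Taking the supremum over $\xi\in C_c$ with $|\xi|\le\langle x\rangle^k$ proves the theorem for duality solutions. It extends to admissible solutions, after adjusting the constants, because $\|\cdot\|_k$ is lower semicontinuous under vague convergence.

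### 4.1. Lyapunov weights and part (a)

**Lemma 6.** *Assume (C$_{2-a}$) with $0\le a<\sigma$. For every $p>0$ with $a\le p<K$, there is a smooth function $W_p$ such that*

$$\langle x\rangle^p\le W_p\le C\langle x\rangle^p,\qquad\mathcal GW_p\le-c\,(\langle\cdot\rangle^{p-a})^\oplus .$$

*Proof.* Put $c=p\alpha/4$. For $p\ne\sigma$, Lemma 4 gives

$$\mathcal G\langle\cdot\rangle_L^p+c(\langle\cdot\rangle^{p-a})^\oplus\le H^\oplus,\qquad H(x)=-4c|x|^{2-a}\langle x\rangle_L^{p-2}+C\langle x\rangle_L^{p-\sigma}+c\langle x\rangle^{p-a},$$

with $C$ independent of $L$.

If $p>a$, take $L=1$. Then $H\to-\infty$ at infinity. This also works for $p=\sigma$: apply Lemma 4 with an exponent $p'\in(\sigma,K)$ such that $p'-\sigma<\sigma-a$, which changes the middle term of $H$ to $C\langle x\rangle^{p'-\sigma}$.

If $p=a$, choose $L$ with $CL^{a-\sigma}\le c$. Then $H\le2c$ everywhere and $H\to-3c$ at infinity.

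In every case $H^\oplus$ is bounded above, and is nonpositive outside a bounded subset of $\mathbb R^{2d}$. By (12), $W_p=\Gamma+\langle x\rangle_L^p$ has the required properties for a large constant $\Gamma$. ∎

When $a=0$, Lemma 6 shows that $e^{\omega(s-T)}W_k$ is a barrier for small $\omega>0$. Proposition 5 then gives (16) in case (a).

### 4.2. Part (b)

Here $0<a=2-\gamma<\sigma$. The next lemma controls the tails uniformly in time.

**Lemma 7.** *Let $a\le p<K$, $p\ne\sigma$. For $R\ge1$ there are functions $\Psi_R$, jointly smooth in $(R,x)$ and of growth order less than $K$, such that*

$$\mathcal G\Psi_R\le0,\qquad|x|^p1_{|x|\ge R}\le\Psi_R\le CR^{p-K}\langle x\rangle^K .$$

*Proof.* Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,1/2]$ and $\zeta=1$ on $[1,\infty)$. Put $\chi_R=|x|^p\zeta(|x|/R)$. We claim that

$$\mathcal G\chi_R\le CR^{p-K}(\langle\cdot\rangle^\theta)^\oplus. \tag{17}$$

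Let $r=\max(\langle x\rangle,\langle y\rangle)$. If $r\le R/4$, take $N=R/2$ in (11). Only the last term remains, and (10) gives (17).

If $r>R/4$, apply (13) and (14) with $L=R$. For $w\in\{x,y\}$ we have

$$\langle w\rangle_R^{p-\sigma}=\langle w\rangle_R^{p-K}\langle w\rangle_R^\theta\le R^{p-K}(5r)^\theta,$$

which again gives (17).

Since $a\le a+\theta<K$, Lemma 6 provides $W_{a+\theta}$ with $\mathcal GW_{a+\theta}\le-c(\langle\cdot\rangle^\theta)^\oplus$. Take $\Psi_R=\chi_R+C'R^{p-K}W_{a+\theta}$ with $C'$ large. The upper bound holds because $\chi_R$ vanishes on $B_{R/2}$. ∎

Fix $p$ as in Lemma 7 and put $q=(K-p)/a$. Considering $|x|\le R$ and $|x|>R$ separately, we find $C_1$ such that

$$W_p\le C_1\big(R^a\langle x\rangle^{p-a}+\Psi_R\big)\qquad\text{for all }R\ge1. \tag{18}$$

With $\tau=1+\varepsilon s$ and $\tau_T=1+\varepsilon T$, define

$$\varphi(s,x)=\tau^{q+1}W_p(x)+\tau^{q+2}+(q+1)C_1\int_\tau^{\tau_T}v^q\,\Psi_{v^{1/a}}(x)\,dv .$$

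Lemmas 6 and 7 and (12) give $\mathcal G\varphi\le-c\,\tau^{q+1}(\langle\cdot\rangle^{p-a})^\oplus$. By (18) with $R=\tau^{1/a}$, and since $p\ge a$,

$$\begin{aligned}\partial_s\varphi&=\varepsilon\tau^q\big[(q+1)(W_p-C_1\Psi_{\tau^{1/a}})+(q+2)\tau\big]\\&\le\varepsilon\big[(q+1)C_1+q+2\big]\tau^{q+1}\langle x\rangle^{p-a}.\end{aligned}$$

So $\varphi$ is a barrier for a small $\varepsilon$ independent of $T$. Since $v^q\Psi_{v^{1/a}}\le C\langle x\rangle^K$, it satisfies

$$\varphi(T)\ge\tau_T^{q+1}\langle x\rangle^p+\tau_T^{q+2},\qquad\varphi(0)\le C\tau_T\langle x\rangle^K. \tag{19}$$

Write $f\rightsquigarrow g$ if some barrier satisfies $\varphi(T)\ge f$ and $\varphi(0)\le Cg$, with $C$ independent of $T$. Put $R=(1+T)^{1/a}$. Then

$$1\rightsquigarrow1,\qquad\langle x\rangle^p\rightsquigarrow\langle x\rangle^p, \tag{20}$$

$$1\rightsquigarrow R^{-K}\langle x\rangle^K,\qquad\langle x\rangle^p\rightsquigarrow R^{p-K}\langle x\rangle^K. \tag{21}$$

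For (20), use the barriers $1$ and $W_p$. The second relation in (21) follows by dividing (19) by $\tau_T^{q+1}$. For the first, use (19) with $p=a$, so that $q+1=K/a$, and divide by $\tau_T^{q+2}$.

Now let $0\le k<K$, and choose $p\in(\max(k,a),K)$ with $p\ne\sigma$. For every $\ell>0$,

$$\langle x\rangle^k\le\ell^k+\ell^{k-p}\langle x\rangle^p .$$

Fix $x_0$. Apply Proposition 5 at the points $x_0$ and $0$ to the corresponding linear combination of barriers. Using (20) with $\ell=\langle x_0\rangle$ gives

$$|u(0,x_0)-u(0,0)|\le C\langle x_0\rangle^k .$$

Using (21) with $\ell=R$ gives

$$|u(0,x_0)-u(0,0)|\le CR^{k-K}\langle x_0\rangle^K .$$

The smaller of these two bounds is (16).

### 4.3. Parts (c) and (d)

In both cases, for all $L\ge L_0$,

$$\hat b\cdot x\ge\alpha'|x|^{2-\sigma}-\beta'\langle x\rangle_L^{2-\sigma}.$$

Here $(\alpha',\beta',L_0)=(0,\beta,1)$ in case (c), and $(\alpha',\beta',L_0)=(\alpha,1,(1+\beta)^{1/(2-\sigma)})$ in case (d).

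Let $0<\kappa<p<K$ with $p\ne\sigma$, let $\mu,\Gamma>0$, and let $\ell\ge L_0$. Set

$$L(s)=(\ell^\sigma+\sigma\mu s)^{1/\sigma},\qquad\varphi(s,x)=L^\kappa\big(\Gamma+\langle x/L\rangle^p\big).$$

With $X=x/L$ and $Y=y/L$,

$$\partial_s\varphi=\mu L^{\kappa-\sigma}\big[\kappa\Gamma-(p-\kappa)\langle X\rangle^p+p\langle X\rangle^{p-2}\big].$$

Combining this with (12) and (13) gives $(\partial_s\varphi)^\oplus+\mathcal G\varphi\le L^{\kappa-\sigma}E$, where

$$E=2\mu\kappa\Gamma-c_1\Gamma(1+|X-Y|)^{-\sigma}+H(X)+H(Y),$$

$$H(Z)=C_0(1+\beta'+\mu)\langle Z\rangle^{p-\sigma}-\mu(p-\kappa)\langle Z\rangle^p-p\alpha'|Z|^{2-\sigma}\langle Z\rangle^{p-2}.$$

The constant $C_0$ does not depend on $\alpha,\beta,\mu,\kappa,\Gamma,\ell$. We now choose the parameters so that $E\le0$.

*Case (c).* We may use $\theta=0$. Take $p=\sigma/2$, $\mu=1+\beta$, $\Gamma=\mu\Gamma_0$ and $\kappa=1/\Gamma$, where $\Gamma_0\ge2/p$. Then

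$$E/\mu\le2+4C_0-\tfrac p2\big(\langle X\rangle^p+\langle Y\rangle^p\big)-c_1\Gamma_0(1+|X-Y|)^{-\sigma}.$$

The sum of the first three terms is negative outside a fixed bounded set. On that set, a large $\Gamma_0$ makes the whole expression negative. This gives $\kappa=c_*/(1+\beta)$ with $c_*=1/\Gamma_0$.

*Case (d).* Given $\kappa$, fix $p\in(\kappa,K)$ with $p\ne\sigma$. Choose $\Gamma$ with $c_1\Gamma3^{-\sigma}\ge2+12C_0$, and put $\mu=\min(1,1/(\kappa\Gamma))$. There are three regions.

- If $|X|,|Y|\le1$, then $H(X),H(Y)\le6C_0$, so $E\le0$.
- Even without its last term, $H$ is bounded above and tends to $-\infty$. Hence $E\le0$ when $\max(|X|,|Y|)\ge M$, for some $M$ independent of $\alpha$.
- If $1\le\max(|X|,|Y|)\le M$, the last term of $H$ contributes at most $-c\alpha$. Hence $E\le0$ once $\alpha\ge\alpha_0$.

In both cases $\varphi$ is a barrier for every $\ell\ge L_0$. For $k<\kappa$ we have $\varphi(T)\ge L(T)^{\kappa-k}\langle x\rangle^k$. Given $x_0$, take $\ell=L_0\langle x_0\rangle$. Then $\varphi(0,x_0)+\varphi(0,0)\le C\ell^\kappa$, and Proposition 5 gives

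$$|u(0,x_0)-u(0,0)|\le C\ell^k\big(\ell/L(T)\big)^{\kappa-k}.$$

Since $L(T)\ge c\max(\ell,(1+T)^{1/\sigma})$, this is (16). Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Here $\mathcal I=-(-\Delta)^{\sigma/2}$ and $b=\varsigma x\langle x\rangle^{-a}$, with $\varsigma=1$ or $\varsigma=-\beta$. Let $\mathbb H=\{x_1>0\}$ and $\bar x=(-x_1,x_2,\dots,x_d)$. The word "odd" refers to the reflection $x\mapsto\bar x$. We take $m_0=\delta_{he_1}-\delta_{-he_1}$ with $h>0$.

**Step 1: $m(t)$ is odd and nonnegative on $\mathbb H$.** For $0<\delta<1$, this property is preserved by push-forward under $x\mapsto x-\delta b(x)$. It is also preserved by convolution with the stable density $p_\delta$. Indeed, $p_\delta$ is radially decreasing, so $p_\delta(w-x)\ge p_\delta(w-\bar x)$ for $w,x\in\mathbb H$.

The property therefore holds for the Euler scheme of the stochastic equation. Since $b$ is Lipschitz and the noise is additive, the scheme converges pathwise by Gronwall's lemma. The property passes to the limit.

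**Step 2: a test function.** Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $[0,1]$, $\zeta>0$ on $(1,\infty)$ and $\zeta=1$ on $[2,\infty)$. Put $\phi(x)=\zeta(|x|)\,x_1/|x|$. We claim that

$$\mathcal I\phi\ge c\,x_11_{B_1}-C\phi\qquad\text{on }\mathbb H. \tag{22}$$

The function $\mathcal I\phi$ is smooth, bounded and odd, so $\mathcal I\phi/x_1$ extends continuously to $\mathbb R^d$. For $x\in\mathbb H$ with $|x|\le1$,

$$\mathcal I\phi(x)=\int_{\mathbb H}\phi(w)[\nu(w-x)-\nu(w-\bar x)]\,dw\ge cx_1 .$$

To see this, restrict the nonnegative integrand to $B_1(4e_1)$ and use $|w-\bar x|^2-|w-x|^2=4w_1x_1$. By continuity of $\mathcal I\phi/x_1$, we get $\mathcal I\phi\ge0$ on $\mathbb H\cap B_{1+\delta}$ for some $\delta>0$.

On $\mathbb H\setminus B_{1+\delta}$ we have $\phi\ge cx_1/|x|$. It remains to prove $|\mathcal I\phi|\le Cx_1/|x|$ there. This is clear if $x_1\ge|x|/2$.

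Otherwise, note that $f=\partial_1\phi$ satisfies $|f|\le C\langle y\rangle^{-1}$ and $|D^2f|\le C\langle y\rangle^{-3}$. Splitting the integral at $|z|=\langle y\rangle/2$ gives

$$|\partial_1\mathcal I\phi(y)|=|\mathcal If(y)|\le C\langle y\rangle^{-1-\sigma}+C\langle y\rangle^{-d-\sigma}\int_{|w|\le|y|}\langle w\rangle^{-1}dw\le C\langle y\rangle^{-1}.$$

Integrate along the segment from $(0,x_2,\dots,x_d)$ to $x$, on which $|y|\ge|x|/2$. This proves (22).

**Step 3: a differential inequality.** For a smooth function $\rho(s)\ge1$,

$$(\partial_s-b\cdot D)\big[\phi(x/\rho)\big]=-\frac{x_1}{\rho}\,\zeta'(|x|/\rho)\Big(\frac{\rho'}{\rho}+\varsigma\langle x\rangle^{-a}\Big).$$

Where $\zeta'\ne0$, we have $\rho\le\langle x\rangle\le3\rho$. So this expression is nonnegative on $\mathbb H$ if we choose

$$\rho'=-\rho^{1-a}\quad\text{for }\varsigma=1,\qquad\qquad\rho'=\beta3^{-a}\rho^{1-a}\quad\text{for }\varsigma=-\beta .$$

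Let $J(s)=\int\phi(x/\rho(s))\,dm(s)$. Then $0\le J(s)\le|m(s)|(B_{\rho(s)}^c)$. Itô's formula, Step 1 and the rescaled form of (22) give

$$J'\ge-C\rho^{-\sigma}J+c\rho^{-\sigma-1}\int_{B_\rho}|x_1|\,d|m(s)|. \tag{23}$$

**Step 4: parts (i) and (ii).** Take $\varsigma=1$ and $\rho(T)=R\ge2$. Integrating (23) gives

$$|m(T)|(B_R^c)\ge e^{-CTR^{-\sigma}}\big(J(0)+c\,\rho(0)^{-\sigma-1}S(T)\big),\qquad S(T)=\int_0^T\!\!\int_{B_2}|x_1|\,d|m(s)|\,ds. \tag{24}$$

For $h=1$, the function $S$ is nondecreasing. It is positive for $T>0$, because $m(s)\to m_0$ weakly as $s\to0$.

We always have $\rho(0)\le e^TR$. So for $h=1$ and fixed $T>0$, (24) gives $|m(T)|(B_R^c)\ge c_TR^{-\sigma-1}$ for all $R\ge2$. This proves (ii).

For (i), the upper bound is Theorem 1(b). For the lower bound, take $T\ge1$ and $R=2(1+T)^{1/a}$. Then $TR^{-\sigma}\le1$ and $\rho(0)=(R^a+aT)^{1/a}\le eR$.

- With $h=1$, (24) gives $\|m(T)\|_k\ge cR^{k-\sigma-1}$, while $\|m_0\|_{\bar k}\le C$.
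- With $h=2\rho(0)$, we have $J(0)=2$. So $\|m(T)\|_k\ge cR^k$, while $\|m_0\|_{\bar k}\le CR^{\bar k}$.

Together these prove (i).

**Step 5: part (iii).** Take $\varsigma=-\beta$, $\rho(0)=1$ and $h=2$. By (23),

$$\|m(T)\|_0\ge J(T)\ge2\exp\Big(-\frac{3^aC}{\beta}\int_1^{\rho(T)}r^{a-\sigma-1}\,dr\Big).$$

If $a<\sigma$, the integral is bounded in $T$. If $a=\sigma$, it equals $\sigma^{-1}\log(1+\sigma\beta3^{-\sigma}T)$. This proves (iii). ∎

## 6. Proof of Corollary 3

For $a<p<\sigma$, Lemma 4 gives $\mathcal A\langle x\rangle^p\le C-c\langle x\rangle^{p-a}$. The Krylov–Bogoliubov argument then yields an invariant probability measure $\pi$.

Choose a smooth, radial, nondecreasing $f$ with $f=0$ on $B_{1/2}$, $f=1$ outside $B_3$, and $x\cdot Df\ge c$ for $1\le|x|\le2$. Put $f_R=f(\cdot/R)$. For large $R$, Lemma 4 with $p=0$ gives

$$\mathcal Af_R\le CR^{-\sigma}-cR^{-a}1_{R\le|x|\le2R}. \tag{25}$$

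Since $\int\mathcal Af_R\,d\pi=0$, it follows that $\pi(R\le|x|\le2R)\le CR^{a-\sigma}$.

Apply (6) to $m(t)-\pi$, and put $R=(1+t)^{1/a}$. Since $k<\sigma-a<K$, the contribution of $\pi$ is at most

$$C\sum_{j\ge0}2^{j(k+a-\sigma)}\min(1,2^j/R)^{K-k}\le CR^{k+a-\sigma}.$$

The contribution of $m_0$ is at most $CR^{k+a-\sigma}\|m_0\|_{\sigma-a}$. This proves the upper bound.

In the model case, invariance and dominated convergence give

$$R^\sigma\int b\cdot Df_R\,d\pi=\int(\mathcal If)(x/R)\,d\pi\longrightarrow\mathcal If(0)>0\qquad\text{as }R\to\infty.$$

Also $b\cdot Df_R\le CR^{-a}f_{R/6}$. Hence $\int f_R\,d\pi\ge cR^{a-\sigma}$ for large $R$. For $m_0=\delta_0$, (25) gives $\int f_R\,dm(t)\le CtR^{-\sigma}$. Taking $R^a=M(1+t)$ with $M$ large, we obtain

$$\|m(t)-\pi\|_k\ge(R/2)^k\int f_R\,d(\pi-m(t))\ge cR^{k+a-\sigma}.\qquad∎$$

## 7. Existence for continuous drifts

**Proposition 8.** *Let $b$ be continuous and satisfy (N), or (C$_\gamma$) with $0<\gamma\le2$. For every finite signed measure $m_0$, equation (1) has a weakly continuous distributional solution that is admissible.*

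*Proof.* Choose smooth $\tilde b_n$ with $|\tilde b_n-b|\le1/(2n)$, and smooth cutoffs with $1_{B_n}\le\zeta_n\le1_{B_{2n}}$. Put

$$b_n=\zeta_n\tilde b_n+(1-\zeta_n)(b_\nu+\alpha x),$$

with $\alpha=0$ in case (N). By (2), $b_\nu$ is Lipschitz. So $b_n$ is Lipschitz in $x$, locally uniformly in $t$. It converges to $b$ locally uniformly, and satisfies the same condition as $b$ with $\beta+1$ in place of $\beta$.

Let $\mathcal A^n$ be the corresponding generators. Let $m_n^\pm(t)$ be the laws of the associated stochastic equations started from $m_0^\pm$. Lemma 4 gives $\mathcal A^n\langle x\rangle^{\sigma/2}\le C$ uniformly in $n$. Hence these measures are tight, uniformly in $n$ and for bounded $t$.

For $f\in C_c^2$, the functions $\mathcal A^nf$ converge uniformly to $\mathcal Af$ on bounded time intervals. In particular, the maps $t\mapsto\int f\,dm_n^\pm(t)$ are locally equi-Lipschitz. By Prokhorov's theorem and Arzelà–Ascoli, a subsequence of $m_n^\pm$ converges weakly, locally uniformly in time. The limit $m$ of $m_n^+-m_n^-$ is admissible, and it satisfies

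$$\int f\,dm(t)=\int f\,dm_0+\int_0^t\!\!\int\mathcal A_sf\,dm(s)\,ds\qquad\text{for all }f\in C_c^2.\qquad∎$$
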